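# A short proof of the strict inequality for bond percolation with columnar disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each vertical column of $\mathbb Z^3$ independently with probability $\rho$, and perform bond percolation on what remains. Hilário, Sá and Sanchis proved that the critical point is at most $1/2-\delta$, uniformly over all $\rho$ above the site threshold of $\mathbb Z^2$. Their proof rests on the brochette percolation theorem, and through it on near-critical planar percolation and on a multiscale theorem for oriented percolation. We give a complete proof from textbook tools. It also reproves the brochette theorem.

## 1. Introduction

Each site of $\mathbb Z^2$ is *occupied* with probability $\rho$, and each edge of $\mathbb Z^3=\mathbb Z^2\times\mathbb Z$ is *retained* with probability $p$, all independently. An edge is *open* if it is retained and both endpoints lie over occupied sites. This model was introduced in [GHS]. Let $\mathbb P^\rho_p$ be its law, let $o$ be the origin, and put
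$$p_c(\rho)=\inf\{p:\mathbb P^\rho_p(o\leftrightarrow\infty)>0\}.$$
Let $\rho_c$ be the critical point of site percolation on $\mathbb Z^2$.

**Theorem 1** (Hilário, Sá, Sanchis [HSS]). *There is $\delta>0$ such that $p_c(\rho)\le \frac12-\delta$ for every $\rho\in(\rho_c,1)$.*

As in [HSS], we reduce this to a planar statement. Call $X\subset\mathbb Z$ *dense* if it contains at least one of any two consecutive integers. Let $U_x$ (for $x\in\mathbb Z$) and $V_e,W_e$ (for edges $e$ of $\mathbb Z^2$) be independent and uniform on $[0,1]$. In the configuration $\omega_{p,t}$, an edge $e$ is open if

- $W_e\le p$, or
- $e$ is vertical, lies in a column $x\in X$, and both $U_x\le t$ and $V_e\le t$.

Write $\mathbf P,\mathbf E$ for probability and expectation, and $P^U$ for the law given $U=(U_x)$. Under $P^U$ the edges are independent and the law is invariant under vertical translations.

**Theorem 2.** *For every $t\in(0,\frac12]$ there are $p\in[\frac13,\frac12)$ and $\alpha>0$ with the following property. For every dense $X$, with $\mathbf P$-probability at least $\alpha$, the configuration $\omega_{p,t}$ contains an infinite open path from $o$ in the half-plane $\{x_1\ge0\}$.*

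### The previous proof

The difficulty of Theorem 1 lies in Theorem 2. The proof in [HSS], the only one we know, invokes a statement of this kind as an adaptation of the brochette theorem of Duminil-Copin, Hilário, Kozma and Sidoravicius [DHKS]. That theorem is proved using:

1. a quantitative Aizenman–Grimmett inequality, in which a pivotal edge is moved across a gap between enhanced columns at polynomial cost;
2. crossing estimates from near-critical percolation;
3. a block renormalisation and the Liggett–Schonmann–Stacey theorem;
4. the multiscale theorem of Kesten, Sidoravicius and Vares on oriented percolation in a random environment, itself a 49-page paper [KSV].

Hilário, Sá, Sanchis and Teixeira [HSST] later gave a considerably shorter renormalisation proof of the phase transition in item 4. The recent extensions [CSS, BSSS] of the brochette theorem keep the same overall plan.

### What is new

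We prove Theorem 2 without any of these four inputs.

Section 3 replaces items 1 and 2. We never move a pivotal edge to an enhanced column, so the gaps between such columns play no role. A bounded modification in two rows shows that pivotal edges occur side by side in many different columns. Enhancing a few more random columns then opens one of them.

Section 4 replaces items 3 and 4. The BK inequality gives a recursion for a single quantity attached to dyadic strips, and Chebyshev's inequality closes the induction. No rate of convergence is needed from Section 3.

Several ideas are borrowed. Section 2 is the reduction of [HSS], with one lowest crossing in place of their spiral of rectangles. Lemma 4 is Kesten's argument from [K80]. Lemma 5 is a local modification in the spirit of [AG] and of Kesten's pattern theorem [K63]. Combining Simon–Lieb-type path decompositions with a crude bound in bad regions goes back at least to Campanino and Klein [CK].

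### Tools

We use planar duality, the Harris and BK inequalities for product measures [G], and the three classical facts below. A *dual path* always means a self-avoiding path of the dual lattice that crosses only closed edges.

- **RSW** [G, §11.7]. In bond percolation on $\mathbb Z^2$ at $p=1/2$, a rectangle is crossed with probability bounded below in terms of its aspect ratio only. The same holds for open circuits in square annuli.
- **Extremal paths** [K82, Chapter 2]. If a planar domain is crossed from left to right by an open (or occupied, or dual) path, there is a lowest such crossing. All others lie on or above it, and the event that it equals a given path $g$ depends only on the variables on or below $g$. The same holds for leftmost top-to-bottom crossings.
- **Site percolation** [K82, GM]. We have $\rho_c\ge1/3$, and site percolation on a half-plane also has critical point $\rho_c$.

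## 2. Theorem 2 implies Theorem 1

Take $p$ and $\alpha$ from Theorem 2 with $t=12^{-3}$. They do not depend on $\rho$. Fix $\rho\in(\rho_c,1)$.

**A path with unexplored neighbours.** With some probability $\theta>0$, there is an infinite occupied path from $o$ whose other sites all lie in $\{x_1\ge1\}$. Almost surely it leaves every vertical strip. Hence for each $n\geq 2$ there is $r$ such that, with probability at least $\theta/2$, the rectangle $[0,n]\times[-r,r]$ has an occupied crossing from $o$ to its right side that meets the left and right sides only at its endpoints.

Condition on the lowest such crossing $\Gamma$. The sites of the strip $[0,n]\times\mathbb Z$ strictly above $\Gamma$ are still independently occupied with probability $\rho$.

Let $\gamma=(v_0,\dots,v_m)$ be a shortest path between the endpoints of $\Gamma$ that uses only sites of $\Gamma$, chosen by a fixed rule. It is an occupied crossing, so every site strictly above $\gamma$ is strictly above $\Gamma$. Since $\gamma$ is shortest, it cannot contain all four corners of a unit square. Applying this to the square on the upper side of the edge $v_iv_{i+1}$, we see that $v_i$ or $v_{i+1}$ has a neighbour strictly above $\gamma$.

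Choose such a neighbour $y_i$ for every $v_i$ that has one. These indices $i$, together with all integers outside $[0,m]$, form a dense set $X$.

**Coupling.** Identify $\gamma\times\mathbb Z$ with $[0,m]\times\mathbb Z$. Its edges are independently open with probability $p$. For $i\in X\cap[0,m]$, each vertical edge over $v_i$ also has a *detour*
$$(v_i,z),\ (y_i,z),\ (y_i,z+1),\ (v_i,z+1),$$
which uses no edge of $\gamma\times\mathbb Z$. A site equals $y_i$ for at most four indices $i$, and an edge belongs to at most four detours.

A Bernoulli variable of mean at least $1/3$ dominates the maximum of four independent Bernoulli variables of mean $1/12$. Since $\rho,p\ge1/3$, we may give each index $i$ a private Bernoulli$(1/12)$ variable whose success implies that $y_i$ is occupied. Likewise we may give each detour three private variables whose joint success implies that its three edges are retained. All private variables are independent.

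Declare an edge of $[0,m]\times\mathbb Z$ open if it or its detour is open. The resulting configuration dominates $\omega_{p,t}$ on that strip. Almost surely $\omega_{p,t}$ has no infinite path inside a strip. So by Theorem 2, $o$ is joined to $\{v_m\}\times\mathbb Z$ with conditional probability at least $\alpha$. Therefore
$$\mathbb P^\rho_p\big(o\leftrightarrow\{x_1=n\}\big)\ge\alpha\theta/2\qquad\text{for all }n\geq 2 .$$
Letting $n\to\infty$ proves Theorem 1 with $\delta=\frac12-p$. ∎

## 3. Crossing one rectangle

Fix an integer $h\ge1$ and let $R=[0,\ell-1]\times[0,h\ell]$. In this section a *crossing* is an open path in $R$ from the bottom row to the top row.

**Proposition 3.** *For fixed $t\in(0,\frac12]$, the $\mathbf P$-probability that $\omega_{1/2,t}$ has a crossing tends to $1$ as $\ell\to\infty$, uniformly over dense $X$.*

Let $\mathcal C^-$ and $\mathcal C^+$ be the sets of vertices joined by open paths in $R$ to the bottom row and the top row respectively. Call an edge *pivotal* if there is no crossing and the edge joins $\mathcal C^-$ to $\mathcal C^+$. Let $N$ be the number of pivotal edges. An *$M$-run* is a set of $M$ vertical pivotal edges at the same height in consecutive columns.

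In the next two lemmas, $P$ is any product measure with edge probabilities in $[\frac12,\frac34]$, and the constants do not depend on $P$.

**Lemma 4.** *There is $\beta=\beta(h)\in(0,1)$ such that, for every $L$ and all $\ell\ge\ell_0(L)$,*
$$P(N\ge L)\ge\beta\,P(\text{no crossing}).$$

*Proof.* Suppose there is no crossing, and condition on the lowest left-to-right dual path $\lambda$ across $R$. It is the upper boundary of $\mathcal C^-$, so every edge it crosses has its endpoint below $\lambda$ in $\mathcal C^-$. The edges above $\lambda$ keep their original law.

A *descent* is an open path above $\lambda$ that starts in the top row, followed by a half-edge ending on $\lambda$. The edge containing that half-edge is pivotal.

Complete the configuration above $\lambda$ by independent critical edges elsewhere. By RSW, with probability at least $2\beta$ the left half of $R$ is then crossed vertically. Following this path down from the top gives a descent in the left half.

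Condition also on the leftmost descent $\pi$ in the left half, and let $z$ be its endpoint. The edges in the region $D$ above $\lambda$ and to the right of $\pi$ still have their original law. Again complete them by independent critical edges elsewhere in the plane. Consider the disjoint annuli
$$\{x:3^i<|x-z|_\infty<3^{i+1}\},\qquad 9\le 3^{i+1}\le\ell/4 .$$
By RSW, they independently contain open circuits around $z$, each with probability bounded below. For large $\ell$, at least $L$ of them do so with probability at least $1/2$.

Each circuit separates $z$ from the right side of $R$. It therefore contains an arc through $D$ that starts on $\pi$ or the top row and ends on $\lambda$. This gives a descent ending in that annulus. Different annuli give different pivotal edges. ∎

**Lemma 5.** *For every $M$ there is $C_M$ such that, for all $\ell\ge 2M$,*
$$E\big[N\,\mathbf 1_{\{\text{no }M\text{-run}\}}\big]\le C_M .$$

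*Proof.* Let $\omega$ be a configuration in $R$ with no $M$-run, and let $e$ be pivotal in $\omega$. Choose a block $Q\subset R$ of two consecutive rows of $2M$ vertices that contains both endpoints of $e$. Choose shortest open paths to $Q$ from the bottom row and from the top row. They end at distinct vertices $a^-$ and $a^+$.

There are disjoint connected sets $Q^-\ni a^-$ and $Q^+\ni a^+$ in $Q$ that are joined by $M$ consecutive vertical edges:

- If $a^-$ and $a^+$ are in different rows of $Q$, take these two rows. This is always the case when $Q$ meets the top or bottom row of $R$.
- Otherwise one of them, say $a^-$, has at least $M$ vertices of its row strictly on the side where the other lies. Let $Q^+$ be all the vertices of the row on that side, and let $Q^-$ be the other row together with $a^-$.

Define $\omega'$ by resetting the edges that touch $Q$. Open those with both endpoints in $Q^-$ or both in $Q^+$. Keep open the last edge, if any, of each of the two chosen paths. Close all the others.

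The set $(\mathcal C^-(\omega)\setminus Q)\cup Q^-$ contains the bottom row, and no edge open in $\omega'$ leaves it. The same holds for the top. Since the two chosen paths are still open,
$$Q^\pm\subset\mathcal C^\pm(\omega')\subset(\mathcal C^\pm(\omega)\setminus Q)\cup Q^\pm .$$
So $\omega'$ has no crossing and has an $M$-run. Moreover, a pivotal edge of $\omega'$ that does not touch $Q$ was already pivotal in $\omega$. Hence *every* $M$-run of $\omega'$ touches $Q$.

It follows that $\omega'$ determines $Q$, and then the pair $(\omega,e)$, up to a number of choices bounded in terms of $M$. The ratio $P(\omega)/P(\omega')$ is also bounded in terms of $M$. Summing $P(\omega)$ over all pairs $(\omega,e)$ gives the lemma. ∎

*Proof of Proposition 3.* For $0\le s\le t$, let $f(s)$ be the $\mathbf P$-probability that $\omega_{1/2,s}$ has no crossing. Apply the two lemmas to $P^U$, use Markov's inequality, and average over $U$. For large $\ell$ this gives
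$$\mathbf P(\omega_{1/2,s}\text{ has an }M\text{-run})\ge\beta f(s)-C_M/L .$$

Now increase $s$ to $s+\Delta$, where $\Delta=t/k$. Condition on $W$ and on which of the $U_x$ and $V_e$ are at most $s$. If there is an $M$-run, at least $\lfloor M/2\rfloor$ of its edges lie in columns of $X$. Each of these becomes open with probability at least $\Delta^2$. They do so independently, because their columns are distinct. Opening any one of them creates a crossing, so
$$f(s+\Delta)\le(1-\beta)f(s)+C_M/L+(1-\Delta^2)^{\lfloor M/2\rfloor}.$$
After $k$ steps starting from $s=0$,
$$f(t)\le(1-\beta)^k+k\,(1-t^2/k^2)^{\lfloor M/2\rfloor}+k\,C_M/L .$$
Choose $k$, then $M$, then $L$ to make the right side arbitrarily small. The bound holds for all large $\ell$ and all dense $X$. ∎

## 4. Proof of Theorem 2

Put $p=\frac12-\ell^{-3}$, where the large integer $\ell$ will be fixed below, and work with $\omega_{p,t}$. On any set of $O(\ell^2)$ edges, $\omega_{p,t}$ agrees with $\omega_{1/2,t}$ with $P^U$-probability $1-O(1/\ell)$. This has two consequences.

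First, Proposition 3 also holds for $\omega_{p,t}$. Second, by RSW and Harris there is an absolute constant $c\in(0,1)$ such that, for large $\ell$, all $U$ and all $n\ge1$,
$$P^U(T\text{ has an open left-to-right crossing})\ge c^{\,n}\quad\text{for every translate $T$ of }[0,n\ell+1]\times[1,\ell].\tag{1}$$

### 4.1 Dual connections in strips

For $j\in\mathbb Z$, *line $j$* is the vertical line $x_1=j\ell-\frac12$. The *segment* $A(j,y)$ is the set of dual vertices on line $j$ with height in $(y\ell,(y+1)\ell)$. For an interval $I=[a,b]$ with integer endpoints and length $|I|=b-a\ge1$, *strip $I$* is the closed region between lines $a$ and $b$. For integers $i,j\in I$ and $y\in\mathbb Z$, define
$$g_I(i,j;y)=P^U\big(\text{a dual path in strip $I$ joins $A(i,0)$ to }A(j,y)\big),$$
$$G_I(i,j)=\sum_{y\in\mathbb Z}(1+|y|)^2\,g_I(i,j;y),\qquad B(I)=G_I(a,b).$$
Paths of length zero are allowed. The quantity $B(I)$ depends only on the $U_x$ with $a\ell\le x<b\ell$. So the variables $B(I)$ are independent for intervals with disjoint interiors.

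Let $K=9/c^3$. This constant does not depend on $\ell$.

**Lemma 6.**

(a) *For all $U,I,i,j$ we have $G_I(i,j)\le K^{|I|}$.*

(b) *As $\ell\to\infty$, $\mathbf E\,B([j,j+1])\to0$, uniformly in $j$ and in dense $X$.*

*Proof.* (a) For $y\neq0$, a dual path from $A(i,0)$ to $A(j,y)$ passes vertically through $|y|-1$ specified disjoint rectangles of the form $[a\ell-1,b\ell]\times[s\ell+1,(s+1)\ell]$. None of these can have an open left-to-right crossing. By (1),
$$g_I(i,j;y)\le(1-c^{|I|})^{|y|-1}.\tag{2}$$
Since $\sum_{y\ge1}(1+y)^2(1-u)^{y-1}\le4u^{-3}$ for $0<u<1$, we get $G_I(i,j)\le1+8c^{-3|I|}\le K^{|I|}$.

(b) Let $I=[j,j+1]$, and consider a dual path in strip $I$ from $A(j,0)$ to line $j+1$. As in (a), the probability that some such path leaves the heights $(-h\ell,h\ell)$ is at most $2(1-c)^{h-1}$. A path that stays within these heights blocks the vertical crossing of a rectangle with $\ell$ columns and height $2h\ell$. By Proposition 3, this has $\mathbf P$-probability tending to $0$, uniformly in $j$ and $X$, since translates of dense sets are dense.

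As $h$ is arbitrary, $\mathbf E\,g_I(j,j+1;y)\to0$ for each $y$. Dominated convergence, using (2), gives (b). ∎

**Lemma 7.** *Let $m$ be an integer in $I=[a,b]$. If $a<m<b$, then*
$$B(I)\le B([a,m])\;G_I(m,m)\;B([m,b]).\tag{3}$$
*In all cases,*
$$G_I(m,m)\le K^2+\sum_J K^{8|J|}B(J),\tag{4}$$
*where $J$ ranges over the subintervals of $I$ that have $m$ as an endpoint and length in $\{1,2,4,\dots\}$.*

*Proof.* Suppose a dual path is cut into three pieces at vertices on given lines. The pieces are edge-disjoint, so we may apply BK and sum over the segments containing the two cut points. The weight $(1+|y|)^2$ is submultiplicative and $P^U$ is invariant under vertical translations. Hence the weighted sum for such paths is at most the product of the three corresponding values of $G$.

For (3), cut the path at its first and last visits to line $m$.

For (4), consider a path from line $m$ to itself. Paths that touch neither of the lines $m\pm1$ contribute at most $K^2$, by Lemma 6(a). For any other path, let $r$ be the largest power of two such that the path touches line $m-r$ or line $m+r$. Let $J\subset I$ be $[m-r,m]$ or $[m,m+r]$ accordingly.

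The path stays in strip $[m-2r,m+2r]$. On its way out or on its way back, it crosses strip $J$ from left to right. Cut it at the two ends of this crossing. By Lemma 6(a), the three factors are at most $K^{4r}$, $B(J)$ and $K^{4r}$. ∎

### 4.2 Bad strips are rare

A *dyadic interval of level $k$* is an interval $[i2^k,(i+1)2^k]$ with integers $i,k\ge0$. Call a dyadic interval $J$ *bad* if
$$B(J)>K^{-200}\ \text{ when }|J|=1,\qquad B(J)>K^{-9|J|}\ \text{ when }|J|\ge2,$$
and *good* otherwise.

By Lemma 6(b) and Markov's inequality, we can now **fix $\ell$**, depending only on $t$, so that each unit interval is bad with probability at most $201^{-2}$.

**Lemma 8.** *A dyadic interval of level $k$ is bad with probability at most $\frac14(\frac23)^k$.*

*Proof.* We use induction on $k$. The case $k=0$ holds by the choice of $\ell$.

Let $I$ have level $k\ge1$ and midpoint $m$. The intervals $J$ in (4) are then proper dyadic subintervals of $I$, two of each length. The good ones contribute at most $2\sum_{r\ge1}K^{-r}\le1$ in total. A bad one contributes at most $K^{9|J|}$, by Lemma 6(a). A sum of numbers that are all at least $2$ is at most their product, so
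$$\log_K G_I(m,m)\le3+9\sum_{J\text{ bad}}|J|,$$
where $J$ ranges over the intervals in (4).

Insert this in (3), and repeat in each half until only unit intervals remain. There are $|I|-1$ splittings. Each bad $J$ is charged at most twice, once for each endpoint. For a unit interval, $\log_KB(J)\le-200+201\cdot\mathbf 1_{\{J\text{ bad}\}}$. Let $F_j$ be the fraction of the level-$j$ subintervals of $I$ that are bad. We obtain
$$\frac{\log_K B(I)}{|I|}\le-197+Y,\qquad\text{where}\quad Y=201F_0+18\sum_{j=0}^{k-1}F_j .$$
So $I$ can be bad only if $Y>188$.

By the induction hypothesis, $\mathbf E\,Y\le1+18\cdot\frac34<15$. Each $F_j$ is an average of $2^{k-j}$ independent indicators, so
$$\operatorname{Var}(201F_0)\le2^{-k},\qquad \operatorname{Var}F_j\le\tfrac14\big(\tfrac23\big)^j\,2^{j-k}=\tfrac14\big(\tfrac23\big)^k\big(\tfrac34\big)^{k-j}.$$
We have $\sum_{i\ge1}(3/4)^{i/2}<7$. The triangle inequality in $L^2$, which needs no independence between levels, gives
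$$\sqrt{\operatorname{Var}Y}\le(1+9\cdot7)\big(\tfrac23\big)^{k/2}=64\big(\tfrac23\big)^{k/2}.$$
By Chebyshev's inequality,
$$\mathbf P(Y>188)\le\big(\tfrac{64}{173}\big)^2\big(\tfrac23\big)^k\le\tfrac14\big(\tfrac23\big)^k.\qquad∎$$

### 4.3 The infinite path

By Lemma 8, with probability at least $1-\sum_{k\ge0}\frac14(\frac23)^k=\frac14$, all the intervals $[0,2^k]$ are good. Fix such a $U$. Then (4) gives $G_{[0,n]}(0,0)\le K^2+1\le K^3$ for every $n$.

Let $g(d)$ be the $P^U$-probability that a dual path in $\{x_1\ge-\frac12\}$ joins $A(0,0)$ to $A(0,d)$. Letting $n\to\infty$, we obtain
$$\sum_{d\ge1}d^2g(d)\le K^3 .$$

Let $h=\lceil K^3\rceil$ and $S=\{0\}\times[-h\ell,h\ell]$. Suppose $S$ is not joined to infinity in the half-plane $\{x_1\geq 0\}$. By duality, a dual path in $\{x_1\ge-\frac12\}$ then joins some $A(0,y)$ with $y<-h$ to some $A(0,y')$ with $y'\ge h$. The difference $d=y'-y$ exceeds $2h$, and each value of $d$ arises from at most $d$ pairs. So this event has $P^U$-probability at most
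$$\sum_{d>2h}d\,g(d)\le\frac{K^3}{2h}\le\frac12 .$$

By Harris, with $P^U$-probability at least $p^{2h\ell}/2$, the set $S$ is joined to infinity in the half-plane and all its edges are open. This proves Theorem 2 with $p=\frac12-\ell^{-3}$ and $\alpha=p^{2h\ell}/8$. Theorem 1 follows by Section 2. ∎

**Remark.** Theorem 2 also yields the brochette theorem [DHKS, Theorem 1]. Select columns of $\mathbb Z^2$ independently with probability $u>0$. Open their vertical edges with probability $\frac12+\varepsilon$, where $0<\varepsilon\le\frac12$, and all other edges with probability $p$. Take $X=\mathbb Z$, $t=\min(u,\varepsilon)$, and $p<\frac12$ from Theorem 2. This model dominates $\omega_{p,t}$, so it percolates for a set of environments of positive probability. That set is shift-invariant, so it has probability one.
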